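\documentclass[final,reqno]{siamltex}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof of uniqueness in inverse scattering with phaseless far-field data
at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the recovery of an acoustic scatterer, at one frequency, from the moduli of the
far-field patterns produced by sums of two plane waves. Xu, Zhang and Zhang (SIAM J. Appl. Math. 78
(2018), 1737--1753) showed that these data determine a sound-soft obstacle, a non-absorbing impedance
obstacle, or a real refractive index whose contrast has a known sign and is bounded away from zero
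on its support. Their argument rests on factorizations of the far-field operator and the asymptotics
of its eigenvalues. We prove the whole theorem without factorizations or spectral theory. We evaluate
the quadratic form of the far-field operator on one explicit sequence of spherical harmonics and find
its limiting phase by Green's formula. The proof also covers absorbing impedance obstacles.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{A short proof of uniqueness with phaseless far-field data}{A short proof of uniqueness with
phaseless far-field data}

\section{Introduction}\label{sec1}

In many imaging applications the intensity of a scattered wave is much easier to record than its phase.
One is then led to ask whether far-field intensities are enough to identify the scatterer.

We first formulate the direct problems. Fix a wave number $k>0$, let $u^i(x,d)=e^{ikx\cdot d}$ be the
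plane wave with direction $d$ in the unit sphere $\Sp^2$, and write the total field as $u=u^i+u^s$.
The scattered field $u^s$ is \emph{radiating}: $r(\pa_ru^s-iku^s)\to0$ uniformly as $r=|x|\to\infty$.
An \emph{obstacle} is a nonempty bounded open set $D\subset\R^3$ with $C^2$ boundary, outward unit
normal $\nu$ and connected exterior. Its total field satisfies
\begin{equation}\label{obst}
\Delta u+k^2u=0\quad\text{in }\R^3\se\ov D,\qquad {\mathscr B}u=0\quad\text{on }\pa D.
\end{equation}
Here ${\mathscr B}u=u$ for a \emph{sound-soft} obstacle, and ${\mathscr B}u=\pa_\nu u+\eta u$ with
$\eta\in C(\pa D)$, $\I\eta\ge0$, for an \emph{impedance} obstacle. A \emph{medium} is given by a
refractive index $n\in L^\infty(\R^3)$ with $\Rt n>0$ and $\I n\ge0$, whose contrast $m:=n-1$ vanishes
outside a nonempty bounded open set $D$. In this case
\begin{equation}\label{med}
\Delta u+k^2nu=0\quad\text{in }\R^3.
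\end{equation}
The scatterer is \emph{non-absorbing} if $\eta$ or $n$ is real. In all cases the far-field pattern
$u^\infty$ is defined by
\[
u^s(x,d)=\frac{e^{ik|x|}}{|x|}\left\{u^\infty(\hat x,d)+O\left(\frac1{|x|}\right)\right\},
\qquad\hat x=\frac{x}{|x|},\quad|x|\to\infty.
\]

Besides Rellich's lemma (a radiating solution with zero far-field pattern vanishes outside the
obstacle), we use three textbook results of scattering theory. All three are also used in \cite{XZZ}.
Throughout, $B$ denotes an open ball centered at the origin and containing $\ov D$.

\begin{itemize}
\item[(A)] \emph{Well-posedness} (\cite[Theorems 1.1 and 2.2]{KG}, \cite[Theorem 6.9]{Kirsch}).
For an obstacle, let $f\in H^{1/2}(\pa D)$ in the sound-soft case and $f\in H^{-1/2}(\pa D)$ in the
impedance case. The Helmholtz equation in $\R^3\se\ov D$ has a unique radiating solution $w$ with
${\mathscr B}w=f$, and $f\mapsto w$ is bounded into $H^1(B\se\ov D)$ for every $B$.
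For a medium and $f\in L^2(D)$, the equation $\Delta w+k^2nw=-k^2mf$ has a unique radiating solution,
and $f\mapsto w$ is bounded into $H^1(B)$ for every $B$.

\item[(B)] \emph{Representation and reciprocity} (\cite[Chapters 2, 3 and 8]{CK},
\cite[Chapters 1 and 2]{KG}). The far-field pattern of such a solution $w$ is given by
\begin{equation}\label{rep}
4\pi w^\infty(\hat x)=\int_{\pa B}\left(w(y)\,\pa_\nu e^{-ik\hat x\cdot y}
-e^{-ik\hat x\cdot y}\,\pa_\nu w(y)\right)ds(y).
\end{equation}
Moreover, $u^\infty(\hat x,d)=u^\infty(-d,-\hat x)$ for all $\hat x,d\in\Sp^2$.

\item[(C)] \emph{Uniqueness with full data} (\cite[Theorem 5.6]{CK}, \cite[Theorem 6.26]{Kirsch}).
Two obstacles with the same $u^\infty$ on $\Sp^2\times\Sp^2$ coincide and carry the same boundary
condition. Two media with the same $u^\infty$ on $\Sp^2\times\Sp^2$ have the same refractive index.
\end{itemize}

The datum $f$ that produces $u^s(\cdot,d)$ in (A) is an entire function of $d\in\C^3$, and the kernel in
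(\ref{rep}) is entire in $\hat x\in\C^3$. Hence $u^\infty$ is jointly real-analytic on
$\Sp^2\times\Sp^2$.

The modulus $|u^\infty(\hat x,d)|$ cannot locate the scatterer, because it does not change under
translations \cite{KR}. Zhang and Zhang \cite{ZZ} removed this invariance by using sums of two plane
waves as incident fields. Xu, Zhang and Zhang \cite{XZZ} then proved that the resulting phaseless data
at one frequency determine the scatterer within each of the classes listed in the abstract. Their sequel
\cite{XZZ2} has a simpler argument and needs no such a priori knowledge, but it concerns a different
experiment, in which a known reference ball is added to the scatterer. Zhang and Guo \cite{ZG} had
earlier used such a ball together with point sources. Without a reference object, we know of no proof
other than that of \cite{XZZ}.

That proof has two steps. The first shows that the data determine $u^\infty$ up to complex conjugation
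and a constant of modulus one. The second, which takes most of the work, removes these ambiguities by
finding the limit of $\lambda/|\lambda|$ along the eigenvalues $\lambda$ of the far-field operator $F$.
It uses the normality of $F$, a factorization of $F$ for each kind of scatterer, coercivity properties
of boundary and volume integral operators, the finite dimension of $\ker F$, and an abstract theorem on
the eigenvalues of factorized operators.

We keep the first step, with a shorter proof, and replace the second. The two ambiguities act on the
number $(Fg,g)$, for \emph{any} real function $g$, just as they act on an eigenvalue. Eigenfunctions
are therefore not needed, and we may use a sequence of spherical harmonics that does not depend on the
scatterer. The associated incident waves, once normalized on $D$, tend weakly to zero, and Green's
formula gives the limiting phase of $(Fg,g)$. None of the five ingredients just listed is used, and
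interior eigenvalues play no role.

The sign that we compute is a familiar one. For eigenvalues it appears in the work of Eckmann and Pillet
\cite{EP} and in the proof of \cite[Theorem 1.23]{KG}, where weak convergence is likewise used to
discard compact terms. It also underlies the monotonicity relations of Lakshtanov and Lechleiter
\cite{LL}, Griesmaier and Harrach \cite{GH}, and Albicker and Griesmaier \cite{AG}. The energy
identities below are standard and are of the kind used in \cite{AG,GH}. Inserting an explicit family of
solutions into such identities, so that one definite term dominates, is also the idea of Ikehata's
enclosure method \cite{Ik}. Our contribution is the observation that one explicit sequence can replace
the whole spectral analysis in the phaseless problem.

Section \ref{sec2} states the results. Section \ref{sec3} studies the quadratic form of $F$, and
Section \ref{sec4} deduces uniqueness. Section \ref{sec5} contains closing comments.

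\section{The main results}\label{sec2}

By linearity, the incident field $e^{ikx\cdot d_1}+e^{ikx\cdot d_2}$ produces the far-field pattern
\[
u^\infty(\hat x;d_1,d_2)=u^\infty(\hat x,d_1)+u^\infty(\hat x,d_2).
\]
We consider two scatterers and mark the associated quantities with an index $j=1,2$. The next two
statements are Theorems 2.1 and 2.2 of \cite{XZZ}, except that $\eta_j$ is assumed there to be real.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{data}
|u_1^\infty(\hat x;d_1,d_2)|=|u_2^\infty(\hat x;d_1,d_2)|\qquad
\text{for all }\hat x,d_1,d_2\in\Sp^2,\ d_1\ne d_2.
\end{equation}

$(i)$ If both scatterers are sound-soft obstacles, then $D_1=D_2$.

$(ii)$ If both are impedance obstacles, then $D_1=D_2$ and $\eta_1=\eta_2$.

$(iii)$ Let both be media with real refractive indices, and let $c_1>0$. If $m_j\ge c_1$ in $D_j$ for
$j=1,2$, or if $m_j\le-c_1$ in $D_j$ for $j=1,2$, then $n_1=n_2$.
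\end{theorem}

For obstacles, one of the two incident directions may be held fixed.

\begin{theorem}\label{main2}
Fix any $d_0\in\Sp^2$. Parts $(i)$ and $(ii)$ of Theorem $\ref{main}$ remain true if $(\ref{data})$ is
replaced by
\begin{equation}\label{data2}
|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|,\quad
|u_1^\infty(\hat x;d,d_0)|=|u_2^\infty(\hat x;d,d_0)|\qquad\text{for all }\hat x,d\in\Sp^2.
\end{equation}
\end{theorem}

\section{Quadratic form of the far-field operators}\label{sec3}

In this section we consider a single scatterer. For $g\in L^2(\Sp^2)$ put
\[
v:=\int_{\Sp^2}u^i(\cdot,d)g(d)\,ds(d),\qquad w:=\int_{\Sp^2}u^s(\cdot,d)g(d)\,ds(d),\qquad u:=v+w.
\]
Then $u$ solves (\ref{obst}) or (\ref{med}), and $w$ is radiating with far-field pattern
\[
(Fg)(\hat x):=\int_{\Sp^2}u^\infty(\hat x,d)g(d)\,ds(d).
\]
Multiplying (\ref{rep}) by $\ov{g(\hat x)}$ and integrating over $\Sp^2$ gives
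\begin{equation}\label{Q}
Q(g):=4\pi(Fg,g)_{L^2(\Sp^2)}=\int_{\pa B}\left(w\,\pa_\nu\ov v-\ov v\,\pa_\nu w\right)ds.
\end{equation}

\subsection{The sign of the imaginary part}

We begin with a form of the classical optical theorem.

\begin{lemma}\label{optical}
We have $\I Q(g)\ge k\|Fg\|_{L^2(\Sp^2)}^2$. In particular, $\I Q(g)>0$ whenever $Q(g)\ne0$.
\end{lemma}

\begin{proof}
By Green's formula, the flux $\I\int_{\pa B}\ov u\,\pa_\nu u\,ds$ equals $0$ for a sound-soft obstacle,
$-\int_{\pa D}(\I\eta)|u|^2ds$ for an impedance obstacle, and $-k^2\int_D(\I n)|u|^2dx$ for a medium.
So it is nonpositive. Substituting $u=v+w$ and using (\ref{Q}), we get
\[
0\ge\I\int_{\pa B}\ov v\,\pa_\nu v\,ds+\I\int_{\pa B}\ov w\,\pa_\nu w\,ds-\I Q(g).
\]
The first term is zero because $\Delta v+k^2v=0$ in $B$. By the radiation condition, the second tends
to $k\|Fg\|_{L^2(\Sp^2)}^2$ as the radius of $B$ tends to infinity.
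\end{proof}

\subsection{The limit of the normalized quadratic form}

In spherical coordinates $(\theta,\varphi)$ on $\Sp^2$, let
\[
g_\ell:=\sin^\ell\theta\,\cos\ell\varphi,\qquad\ell=1,2,\dots.
\]
This is a real spherical harmonic of degree $\ell$. With $c_1$ a positive constant, set
\[
\sigma:=\begin{cases}
-1&\text{for a sound-soft obstacle, or real $m\le-c_1$ in $D$},\\
+1&\text{for an impedance obstacle, or real $m\ge c_1$ in $D$}.
\end{cases}
\]

\begin{theorem}\label{limit}
In each of these cases, $Q(g_\ell)\ne0$ for all large $\ell$, and
\[
\lim_{\ell\to\infty}\frac{Q(g_\ell)}{|Q(g_\ell)|}=\sigma.
\]
\end{theorem}

\begin{proof}
Let $X=L^2(D)$ for a medium and $X=H^1(D)$ for an obstacle. The Funk--Hecke formula
\cite[Section 2.4]{CK} states that
\[
\int_{\Sp^2}e^{ikx\cdot d}g_\ell(d)\,ds(d)=4\pi i^\ell j_\ell(k|x|)\,g_\ell(\hat x),
\]
where $j_\ell$ is the spherical Bessel function. The right-hand side does not vanish identically on $D$.
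We can therefore choose $t_\ell>0$ so that the fields $v_\ell,w_\ell,u_\ell$ belonging to
$g=t_\ell g_\ell$ satisfy $\|v_\ell\|_X=1$. Put $Q_\ell:=Q(t_\ell g_\ell)=t_\ell^2Q(g_\ell)$.
It suffices to show that
\begin{equation}\label{goal}
Q_\ell=\sigma E_\ell+o(1)\quad\text{with real numbers $E_\ell$ such that }\inf_\ell E_\ell>0.
\end{equation}

The vector field $\pa_\varphi=x_1\pa_{x_2}-x_2\pa_{x_1}$ is smooth and divergence free, and
$\pa_\varphi^2v_\ell=-\ell^2v_\ell$. Hence, for every $\psi\in C_0^\infty(D)$,
\[
\int_Dv_\ell\,\psi\,dx=-\frac1{\ell^2}\int_Dv_\ell\,\pa_\varphi^2\psi\,dx\longrightarrow0.
\]
Since the sequence is bounded in $X$, it follows that $v_\ell\rightharpoonup0$ weakly in $X$.

\emph{Media.} By (A) with $f=v_\ell$, we have $w_\ell\rightharpoonup0$ in $H^1(B)$, so $w_\ell\to0$ in
$L^2(B)$ by compact embedding. Since $\Delta w_\ell+k^2w_\ell=-k^2mu_\ell$, Green's formula turns
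(\ref{Q}) into
\begin{equation}\label{Qmed}
Q_\ell=k^2\int_Dm\,(v_\ell+w_\ell)\,\ov{v_\ell}\,dx=k^2\int_Dm|v_\ell|^2dx+o(1).
\end{equation}
This is (\ref{goal}) with $E_\ell=k^2\int_D|m||v_\ell|^2dx\ge k^2c_1$.

\emph{Obstacles.} The Cauchy data in $H^{1/2}(\pa D)\times H^{-1/2}(\pa D)$ of a solution of the
Helmholtz equation in $D$ are bounded by its $H^1(D)$ norm. Thus (A), with $f=-{\mathscr B}v_\ell$,
gives $w_\ell\rightharpoonup0$ in $H^1(B\se\ov D)$ for every $B$. The embedding and the trace map from
$H^1$ to $L^2$ are compact, so
\begin{equation}\label{small}
\|v_\ell\|_{L^2(D)}+\|w_\ell\|_{L^2(B\se\ov D)}+\|v_\ell\|_{L^2(\pa D)}+\|w_\ell\|_{L^2(\pa D)}
\longrightarrow0.
\end{equation}
Now fix $B$. Interior elliptic estimates, together with (\ref{small}) for a larger ball, show that
$w_\ell$ and $\nabla w_\ell$ tend to zero uniformly on $\pa B$. Green's formula in $D$ and in
$B\se\ov D$ therefore gives
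\begin{align*}
I_\ell&:=\int_{\pa D}\ov{v_\ell}\,\pa_\nu v_\ell\,ds
=\int_D\left(|\nabla v_\ell|^2-k^2|v_\ell|^2\right)dx=1+o(1),\\
J_\ell&:=-\int_{\pa D}\ov{w_\ell}\,\pa_\nu w_\ell\,ds
=\int_{B\se\ov D}\left(|\nabla w_\ell|^2-k^2|w_\ell|^2\right)dx
-\int_{\pa B}\ov{w_\ell}\,\pa_\nu w_\ell\,ds\\
&\phantom{:}=\|\nabla w_\ell\|_{L^2(B\se\ov D)}^2+o(1).
\end{align*}
It also allows us to move the integral in (\ref{Q}) to $\pa D$:
\[
Q_\ell=\int_{\pa D}\left(w_\ell\,\pa_\nu\ov{v_\ell}-\ov{v_\ell}\,\pa_\nu w_\ell\right)ds.
\]
We insert the boundary condition into both terms. In the sound-soft case $w_\ell=-v_\ell$ on $\pa D$, so
\[
Q_\ell=-\ov{I_\ell}-J_\ell.
\]
In the impedance case $\pa_\nu v_\ell+\pa_\nu w_\ell=-\eta u_\ell$ on $\pa D$, so
\[
Q_\ell=I_\ell+\ov{J_\ell}+\int_{\pa D}\left(\eta u_\ell\,\ov{v_\ell}-\ov{\eta u_\ell}\,w_\ell\right)ds,
\]
and the last integral tends to zero by (\ref{small}). In both cases (\ref{goal}) holds with
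$E_\ell=1+\|\nabla w_\ell\|_{L^2(B\se\ov D)}^2$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

The following alternative is due to Xu, Zhang and Zhang \cite[Section 4]{XZZ}. We derive it from
analyticity and reciprocity as they do, but without introducing local phase functions.

\begin{lemma}\label{alt}
Suppose that $(\ref{data2})$ holds and that $u_1^\infty(\cdot,d_0)\not\equiv0$. Then there is a
constant $c$ with $|c|=1$ such that
\[
u_1^\infty\equiv c\,u_2^\infty\qquad\text{or}\qquad u_1^\infty\equiv c\,\ov{u_2^\infty}
\qquad\text{on }\Sp^2\times\Sp^2.
\]
\end{lemma}

\begin{proof}
For $x,d\in\Sp^2$ put $a(x,d):=u_1^\infty(-x,d)$ and $b(x,d):=u_2^\infty(-x,d)$. By reciprocity, both
functions are symmetric in $(x,d)$. Write $a_0(x):=a(x,d_0)$ and $b_0(x):=b(x,d_0)$.
By (\ref{data2}) we have $|a|=|b|$, $|a_0|=|b_0|$ and $|a+a_0|=|b+b_0|$. Thus $a\ov{a_0}$ and
$b\ov{b_0}$ have the same modulus and the same real part, which gives
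\[
\left(a\ov{a_0}-b\ov{b_0}\right)\left(a\ov{a_0}-\ov b\,b_0\right)\equiv0.
\]
Both factors are real-analytic on the connected manifold $\Sp^2\times\Sp^2$, so one of them vanishes
identically. After replacing $b$ by $\ov b$ if necessary, we may assume that it is the first.

On the nonempty open set $U:=\{x:a_0(x)\ne0\}$, the function $\gamma:=\ov{b_0}/\ov{a_0}$ is continuous
and has modulus one, and $a(x,d)=\gamma(x)b(x,d)$ on $U\times\Sp^2$. The symmetry of $a$ and $b$ yields
\[
(\gamma(x)-\gamma(d))\,b(x,d)=0,\qquad x,d\in U.
\]
Since $b$ is analytic and $|b|=|a|\not\equiv0$, it is nonzero on a dense set. Hence $\gamma$ is a
constant $c$. So $a=cb$ on $U\times\Sp^2$, and everywhere by analyticity.
\end{proof}

{\em Proof of Theorem $\ref{main}$.}
By Theorem \ref{limit}, $u_1^\infty\not\equiv0$. Choose $d_0$ with $u_1^\infty(\cdot,d_0)\not\equiv0$.
By continuity, (\ref{data}) holds also for $d_1=d_2$, so it implies (\ref{data2}), and Lemma \ref{alt}
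applies. Let $Q^{(j)}$ be the form (\ref{Q}) of the $j$th scatterer. Because $g_\ell$ is real, the two
alternatives in the lemma give, respectively,
\[
Q^{(1)}(g_\ell)=c\,Q^{(2)}(g_\ell)\ \text{ for all }\ell,\qquad\text{or}\qquad
Q^{(1)}(g_\ell)=c\,\ov{Q^{(2)}(g_\ell)}\ \text{ for all }\ell.
\]
In each of the cases (i)--(iii) the two scatterers have the same sign $\sigma$. Dividing by the moduli
and using Theorem \ref{limit}, we obtain $\sigma=c\sigma$ under either alternative. Thus $c=1$.
The second alternative is now impossible, since by Lemma \ref{optical} both $Q^{(1)}(g_\ell)$ and
$Q^{(2)}(g_\ell)$ have positive imaginary part for large $\ell$. Therefore
$u_1^\infty\equiv u_2^\infty$, and (C) gives all three assertions. $\Box$

{\em Proof of Theorem $\ref{main2}$.}
The preceding argument applies once we know that $u_1^\infty(\cdot,d_0)\not\equiv0$ for the prescribed
$d_0$. If this failed, Rellich's lemma would give $u_1^s(\cdot,d_0)=0$ outside $D_1$, and
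$e^{ikx\cdot d_0}$ would itself satisfy the boundary condition. This is impossible on a sound-soft
boundary. On an impedance boundary it means that $ik\,\nu\cdot d_0+\eta_1\equiv0$. But $\nu=d_0$ at a
point of $\pa D_1$ where $x\cdot d_0$ is largest, and there $\I(ik+\eta_1)\ge k>0$. $\Box$

\begin{remark}\label{rem}{\rm
(i) In Theorem \ref{main}\,(iii), the reality of $m_j$ and the inequality imposed on it are needed only
outside some compact set $K_j\subset D_j$. Indeed, the functions $v_\ell$ solve the Helmholtz equation
and tend weakly to zero in $L^2(D_j)$. By interior estimates and compact embedding they tend to zero in
$L^2(K_j)$, so $K_j$ contributes only $o(1)$ to (\ref{Qmed}) and to $\|v_\ell\|_X$.

(ii) The argument also works in the plane, as does that of \cite{XZZ}. Multiply $u^\infty$ by the
constant that makes (\ref{rep}) valid, and take $g_\ell=\cos\ell\varphi$, whose incident field is
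$\cos\ell\varphi$ times a nonzero multiple of the Bessel function of order $\ell$ at $k|x|$. The same
steps give $u_1^\infty\equiv u_2^\infty$, and uniqueness follows wherever the planar version of (C)
is available.
}\end{remark}

\section{Conclusion}\label{sec5}

We have derived the uniqueness theorems of \cite{XZZ} from Green's formula and the weak convergence of
one explicit sequence of incident waves. Since the far-field operator is not required to be normal, the
impedance may be absorbing, an extension that was left open in the conclusion of \cite{XZZ}. The proof
still needs the two scatterers to have the same sign $\sigma$. It therefore does not compare a sound-soft
obstacle with an impedance obstacle, nor does it cover general media that absorb up to the boundary of
their support.

\begin{thebibliography}{99}

\bibitem{AG} A. Albicker and R. Griesmaier, Monotonicity in inverse obstacle scattering on unbounded
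domains, {\em Inverse Problems} {\bf36} (2020), 085014.

\bibitem{CK} D. Colton and R. Kress, {\em Inverse Acoustic and Electromagnetic Scattering Theory},
3rd ed., Springer, New York, 2013.

\bibitem{EP} J.-P. Eckmann and C.-A. Pillet, Spectral duality for planar billiards,
{\em Comm. Math. Phys.} {\bf170} (1995), 283--313.

\bibitem{GH} R. Griesmaier and B. Harrach, Monotonicity in inverse medium scattering on unbounded
domains, {\em SIAM J. Appl. Math.} {\bf78} (2018), 2533--2557.

\bibitem{Ik} M. Ikehata, Reconstruction of the support function for inclusion from boundary
measurements, {\em J. Inverse Ill-Posed Probl.} {\bf8} (2000), 367--378.

\bibitem{Kirsch} A. Kirsch, {\em An Introduction to the Mathematical Theory of Inverse Problems},
2nd ed., Springer, New York, 2011.

\bibitem{KG} A. Kirsch and N. Grinberg, {\em The Factorization Method for Inverse Problems},
Oxford University Press, Oxford, 2008.

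\bibitem{KR} R. Kress and W. Rundell, Inverse obstacle scattering with modulus of the far field pattern
as data, in {\em Inverse Problems in Medical Imaging and Nondestructive Testing}, Springer, Vienna,
1997, 75--92.

\bibitem{LL} E. Lakshtanov and A. Lechleiter, A factorization method and monotonicity bounds in inverse
medium scattering for contrasts with fixed sign on the boundary, arXiv:1602.02883, 2016.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems with phaseless
far-field data at a fixed frequency, {\em SIAM J. Appl. Math.} {\bf78} (2018), 1737--1753;
arXiv:1709.07878.

\bibitem{XZZ2} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems with phaseless
far-field data at a fixed frequency. II, arXiv:1806.09127, 2018.

\bibitem{ZZ} B. Zhang and H. Zhang, Recovering scattering obstacles by multi-frequency phaseless
far-field data, {\em J. Comput. Phys.} {\bf345} (2017), 58--73.

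\bibitem{ZG} D. Zhang and Y. Guo, Uniqueness results on phaseless inverse scattering with a reference
ball, arXiv:1802.03592, 2018.

\end{thebibliography}

\end{document}
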